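# Finite Symmetries of Quantum Painlevé Coordinates and Noether's Problem for the $q$-Division Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum $q$-Painlevé equations and their Weyl group symmetries act on the skew field $D_q$ generated by two variables with $yx=qxy$. For $q$ not a root of unity, we prove that the invariants of an arbitrary finite group of automorphisms of $D_q$ form a skew field isomorphic to some $D_{q^n}$. This was known for groups of scalings, for monomial groups and for one further involution. We also classify the automorphisms of prime order up to conjugacy. Apart from scalings and monomial maps, only the powers of the pentagon map occur. The proof attaches a quantum curve to every quantum coordinate, and reads off a class in a Picard lattice from its singularities.

*2020 Mathematics Subject Classification:* 16K40; 16W22; 39A13; 14E07

## 1 Introduction

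A quantum $q$-Painlevé equation is an automorphism of the skew field
$$D=D_q=k(x,y),\qquad yx=qxy,$$
possibly combined with a shift of parameters. Hasegawa [14] and Moriyama and Yamada [17] realized affine Weyl groups up to type $E_8^{(1)}$ in this way, and [17] asks for a quantization compatible with Sakai's geometry [20]. A basic operation of that geometry is the quotient by a finite symmetry. Classically the quotient is again rational by Castelnuovo's theorem, and such quotients give the folding transformations [7, 23]. No general theorem of this kind has been available after quantization.

In ring theory this is Noether's problem for $D_q$. Fixed rings are a natural place to look for division algebras outside Artin's conjectural list of noncommutative surfaces [4, 11, 22]. Alev and Dumas [1] treated groups of scalings. Stafford and Van den Bergh [22, §13.6] treated $(x,y)\mapsto(x^{-1},y^{-1})$. Fryer [11] treated all finite monomial groups and one non-monomial involution. One obstacle to going further was that the automorphism group itself was not understood [3, 11].

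The paper is organized as follows. The rest of this section states the results. Section 2 studies quantum curves at the boundary, and Section 3 studies the curve attached to a coordinate. Section 4 constructs the Picard lattice of $D$. Section 5 classifies the automorphisms of prime order, and Section 6 computes the invariants of the pentagon map. Section 7 contains a summary, and Appendix A collects the commutative facts we use.

Throughout, $k$ is algebraically closed of characteristic zero, $q\in k^*$ is not a root of unity, and automorphisms are $k$-linear.

**Theorem 1.1.** *For every finite group $G$ of automorphisms of $D_q$, the fixed ring $D_q^G$ is isomorphic to $D_{q^n}$ for some divisor $n$ of $|G|$.*

**Theorem 1.2.** *Every automorphism of prime order $p$ is conjugate to a scaling $(x,y)\mapsto(x,\zeta y)$ with $\zeta^p=1$, or to a power of one of*
$$\tau:(x,y)\mapsto(x^{-1},y^{-1}),\qquad \sigma:(x,y)\mapsto(y,x^{-1}y^{-1}),\qquad \pi:(x,y)\mapsto\big(y,\,x^{-1}(1+q^{-1/2}y)\big).$$

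These three maps have orders $2$, $3$ and $5$. The last is the quantum pentagon map [10]. The fixed ring of a scaling is $k(x,y^p)\cong D_{q^p}$, and we quote two known cases.

**Proposition 1.3** ([22, §13.6], [11]). $D^\tau\cong D$ *and* $D^\sigma\cong D$.

Several ingredients come from earlier work. Our multiplicities extend the non-logarithmic conditions of [17]. The picture of difference equations as curves on noncommutative surfaces, with a Picard lattice and periods modulo $q$, is developed by Rains [18]. Local data at finite points are treated as in Arinkin and Borodin [2], and the index formula is of the type found in Sabbah [19]. The reduction of a rigid curve is an analog of Katz's algorithm (compare [21]). Theorem 4.2 is a quantum analog of Blanc's theorem [8], in the spirit of Kontsevich [15]. Section 5 follows the plan of the commutative classification [5, 6, 9].

## 2 Quantum curves at the boundary

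A *frame* is a pair $f=(x,y)$ of generators of $D$ with $yx=qxy$. We write $A$ for the algebra generated by $x^{\pm1},y^{\pm1}$. A *word* is a finite sequence of the following changes of frame and their inverses:

- *monomial changes*, which replace $x,y$ by scalar multiples of monomials whose exponents form a matrix in $SL_2(\mathbb Z)$;
- *mutations* $(x,y)\to(x,(1-x/c)^{-1}y)$ with $c\in k^*$.

For primitive $w\in\mathbb Z^2$, let $\nu_w$ be the valuation with $\nu_w(\sum c_{ab}x^ay^b)=\min\{aw_1+bw_2: c_{ab}\neq0\}$. Put $s=x^{w_2}y^{-w_1}$ and choose a monomial $t$ with $\nu_w(t)=1$. Then $ts=qst$, and the residue field is $k(s)$. Every valuation of $D/k$ with value group $\mathbb Z$ is some $\nu_w$, because the initial forms of $x,y$ generate a copy of the simple ring $A$.

Conjugation by an element of valuation one multiplies the residue of $s$ by $q$. This property determines the residue up to a scalar, independently of the frame. So the set $\tilde{\mathcal P}$ of points $s=c\in k^*$ on all the valuations is intrinsic. Elements of $\mathcal P=\tilde{\mathcal P}/q^{\mathbb Z}$ are called *boundary points*. We put $\Gamma=k^*/q^{\mathbb Z}$.

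For a field $\mathbb K\supset k$, the algebra $A_{\mathbb K}=A\otimes\mathbb K$ is a simple hereditary noetherian domain, and its finitely generated torsion modules have finite length [16]. We call these left modules *holonomic*. The completion $\hat A_w=\mathbb K[s^{\pm1}]((t))$ is flat over $A_{\mathbb K}$. We put $X_w=\hat A_w\otimes X$.

**Lemma 2.1.** *Let $X$ be holonomic.*

1. *$X$ is the cokernel of a square matrix $M$ that is invertible over the skew field of fractions. In the Grothendieck group, $X$ is an integer combination of modules $A_{\mathbb K}/A_{\mathbb K}a$.*
2. *The numbers $\ell_w=\dim_{\mathbb K((t))}X_w$ are the lattice lengths of the edges, with inner normals $w$, of a lattice polygon $\Delta(X)$. Its height $\sum_w\max(w_1,0)\ell_w$ equals $\dim_{\mathbb K(x)}\mathbb K(x)\otimes X$.*
3. *For a monic irreducible polynomial $\varphi(s)\ne s$, the $\varphi$-primary part $X_w^\varphi$ is finite-dimensional. We have $X_w=\mathbb K((t))\otimes V$, where $V=\bigoplus X_w^\varphi$ and $\varphi$ runs over representatives of the orbits under $s\mapsto qs$.*

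*Proof.* (1) After a monomial change, generators of $X$ are killed by elements whose Newton polygons have no horizontal edge. Then $X$ is finitely generated over $\mathbb K[x^{\pm1}]$. It is free, since $A_{\mathbb K}$ has no nonzero finite-dimensional module. So we may take $M=y-B(x)$, where $B$ is the matrix of $y$. The class of a cokernel is additive under products of matrices. Gaussian elimination makes $M$ triangular by multiplication with triangular and permutation matrices.

(2) For $X=A_{\mathbb K}/A_{\mathbb K}a$, division by $a$ shows that $\Delta(X)$ is the Newton polygon of $a$. It also shows that $X_w$ has a $\mathbb K[[t]]$-lattice $\Omega$ stable under $s^{\pm1}$. Finite-dimensionality and the existence of $\Omega$ pass to quotients, and the other assertions are additive.

(3) On $t^n\Omega/t^{n+1}\Omega$, the element $s$ acts as $q^{-n}$ times its action on $\Omega/t\Omega$. So $\varphi(s)$ is bijective on almost all these pieces. Hence the associated graded space of $X_w^\varphi$ is the $\varphi$-primary part of $\operatorname{gr}X_w$, and the decomposition follows. ∎

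In particular, if no two eigenvalues of $s$ on $\Omega/t\Omega$ have ratio $q^n\ne1$, we may take $V\cong\Omega/t\Omega$. Put $X_\infty=\bigoplus_wX_w$. A *lattice* in $X_\infty$ is a sum of $\mathbb K[[t]]$-lattices in the $X_w$.

**Lemma 2.2.** *Let $X$ be holonomic.*

1. *$X$ embeds in $X_\infty$. For every lattice $\Omega$ the space $X\cap\Omega$ is finite-dimensional, and $X+\Omega=X_\infty$ if $\Omega$ is large.*
2. *If $X$ is simple and $Z\neq0$ is a sum of $\hat A_w$-submodules of the $X_w$, then $X+Z$ is dense in $X_\infty$.*
3. *We have $\dim\operatorname{Ext}^1(X,X)=\dim\operatorname{End}X+2\operatorname{Area}\Delta(X)$. For $Z$ a sum of $\hat A_w$-submodules of the $X_w$, we have $\dim\operatorname{Ext}^1(X,Z)=\dim\operatorname{Hom}(X,Z)$.*

*Proof.* Choose the frame as in the proof of Lemma 2.1(1).

(1) For $w_1>0$, the module $X_w$ has dimension $w_1\ell_w$ over $\mathbb K((x))$ and is a quotient of $\mathbb K((x))\otimes X$. Each of its $\mathbb K((x))[y^{\pm1}]$-subquotients has a lattice stable under $s^{\pm1}$. So the index of $y$ on that subquotient is $w_2/w_1$ times its dimension. Different $w$ therefore give no common composition factors, and $\mathbb K((x))\otimes X\to\bigoplus_{w_1>0}X_w$ is onto. It is bijective by Lemma 2.1(2). The case $w_1<0$ is the same. Thus $X_\infty=(\mathbb K((x))\oplus\mathbb K((x^{-1})))\otimes X$, which proves (1).

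(2) A continuous functional vanishing on $X$ has the form $\xi\mapsto(\operatorname{Res}_0+\operatorname{Res}_\infty)\lambda(\xi)\,dx$, where $\lambda:X\to\mathbb K[x^{\pm1}]$ is $\mathbb K[x^{\pm1}]$-linear. If it vanishes on $Z$, so does $\lambda$. The common kernel in $X$ of all such $\lambda$ is a submodule. It is nonzero, because these $\lambda$ span a proper subspace of the dual of $\mathbb K(x)\otimes X$. Hence all of them vanish.

(3) Let $0\neq a\in A_{\mathbb K}$. Its initial form is bijective on almost all graded pieces of $Z$. So $a$ has index zero on $Z$, and its image is open.

Next let $\Omega$ be a large lattice in $X_\infty$, and put $\Omega'=\bigoplus t^{\nu_w(a)}\Omega_w$. Then $a$ induces a bijection $X/(X\cap\Omega)\to X/(X\cap\Omega')$. Hence on $X$
$$\dim\operatorname{coker}a-\dim\ker a=-\sum_w\nu_w(a)\ell_w(X).$$
This is the mixed area of $\Delta(X)$ and the Newton polygon of $a$, normalized to be twice the area on the diagonal.

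A matrix $M$ as in Lemma 2.1(1) divides nonzero scalar matrices on both sides. So all the Hom and Ext spaces in question are finite-dimensional. Both formulas now follow from additivity in the first argument. ∎

## 3 The curve of a coordinate

Fix the frame $f=(x,y)$, and let $(u,v)$ be a second frame. Put $\mathbb K=k(u)$ and $R=\mathbb K[v^{\pm1}]$. Make $D$ an $A_{\mathbb K}$-module, with $A$ acting on the left and $\mathbb K$ on the right.

A relation $au=b$ with $a,b\in A$ shows that $A\mathbb K\subset D$ is holonomic. Any two nonzero $A$-submodules of $D$ intersect. So $D$ has a unique simple $A_{\mathbb K}$-submodule $S$, which we regard as the quantum curve $u=\text{const}$. Uniqueness gives $Sv=S$. An endomorphism of $S$ is right multiplication by an element commuting with $u$, so $\operatorname{End}S=\mathbb K$. Conjugating $(u,v)$ by $z$ replaces $S$ by the isomorphic module $Sz^{-1}$.

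Let $\nu^\pm$ be the valuations of $D$ that are trivial on $\mathbb K$ and satisfy $\nu^\pm(v)=\pm1$. Their completions are $D^\pm=\mathbb K((v^{\pm1}))$. Let $S^0\subset S_\infty$ be the summand belonging to the polynomials $\varphi=s-c$ with $c\in k^*$. Write $\xi^0$ for the component of $\xi$ in $S^0$.

**Proposition 3.1.** *We have $S_\infty=S^0\oplus D^+\oplus D^-$. After conjugating $(u,v)$, there is a lattice $\Omega^0\subset S^0$ with $\{\xi\in S:\xi^0\in\Omega^0\}=R$.*

*Proof.* Right multiplication by $v$ extends to each $S_w$. It commutes with $s$ and $t$, and it is semilinear for $u\mapsto q^{-1}u$. Only finitely many orbits of polynomials $\varphi$ occur. So there is $N\geq1$ such that $S_w^\varphi v^N=t^jS_w^\varphi$ with $j=j(\varphi)$. We have $j=0$ exactly when $\varphi$ has constant coefficients.

Decompose $S_\infty=S^0\oplus S^+\oplus S^-$ according to the sign of $j$. The lattice $\Omega^0=\bigoplus\mathbb K[[t]]\otimes V$ in $S^0$ is stable under $v^{\pm1}$. On $S^\pm$ the operator $v^{\pm1}$ is topologically nilpotent, so $S^\pm$ is a right $D^\pm$-space.

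Write $\nu^+=\nu_w$. The inclusion $S\subset D^+$ extends to a continuous map $S_w\to D^+$ commuting with $v$. It kills the parts in $S^0$ and $S^-$, since $\xi v^{-n}$ stays bounded there as $n\to\infty$. We obtain a map $\beta:S^+\to D^+$ with $\beta(\xi^+)=\xi$ for $\xi\in S$. In particular $S^+\neq0$, and likewise $S^-\ne0$.

Fix $0\ne e\in S$ and define $\beta':D^+\to S^+$ by $\beta'(ed)=e^+d$. Any $\xi\in S$ satisfies $\xi r=er'$ with $r,r'\in R$ and $r\ne0$. Hence $\beta'(\xi)=\xi^+$. The image of $S$ is dense in $S^+$ by Lemma 2.2(2), so $\beta'$ is inverse to $\beta$. The same argument applies to $S^-$.

The set $\mathcal L=\{\xi\in S:\xi^0\in\Omega^0\}$ is a right $R$-module. It is nonzero by Lemma 2.2(2). By Lemma 2.2(1) it contains no nonzero element with both $\nu^+$ and $\nu^-$ large. Multiplying by powers of $v$, we see that $\nu^++\nu^-$ is bounded above on $\mathcal L\setminus0$. Since $R$ is a principal ideal domain, an element $e$ attaining the maximum generates $\mathcal L$. Conjugate by $e$. ∎

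A *label* is a pair $(P,j)$ with $P\in\mathcal P$ and $j\geq1$. It is a *top label* if $j=1$. If $P$ is the point $s=c$ on $\nu_w$, let $m_{P,j}$ be the number of Jordan blocks of $s$ on $S_w$ with eigenvalue $c$ and size at least $j$. Thus
$$m_{P,1}\geq m_{P,2}\geq\dots\geq0,\tag{3.1}$$
and $m_{P,1}$ counts the non-logarithmic local solutions. By Proposition 3.1, $\ell_w$ is the sum of the multiplicities on $\nu_w$, increased by one if $\nu_w=\nu^\pm$.

**Theorem 3.2.** $2\operatorname{Area}\Delta(S)=\sum_{P,j}m_{P,j}^2$.

*Proof.* Consider the map $\operatorname{Ext}^1(S,S)\to\operatorname{Ext}^1(S,S^0)$. By Lemma 2.2(3), the source has dimension $1+2\operatorname{Area}\Delta(S)$. The target has dimension $\dim\operatorname{End}S^0=\sum m_{P,j}^2$. The map is onto, because $S$ is dense in $S^0$ and a presentation matrix of $S$ has open image on $(S^0)^r$.

We claim that the kernel has dimension at most one. Conjugate as in Proposition 3.1, and put
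$$I=A+Au\subset S,\qquad X=(I\otimes\mathbb K)\big/A_{\mathbb K}(u\otimes1-1\otimes u).$$
The module $X$ maps onto $S$. Both have rank one over $A$, so the kernel is $A$-torsion and has no nonzero map to $S$. Hence $\operatorname{Ext}^1(S,S)$ embeds in $\operatorname{Ext}^1(X,S)$. It suffices to bound the kernel of $\operatorname{Ext}^1(X,S)\to\operatorname{Ext}^1(X,S^0)$.

Since $I$ is projective, $\operatorname{Ext}^1(X,Z)$ is the cokernel of
$$\partial:\operatorname{Hom}_A(I,Z)\to Z,\qquad \partial h=h(u)-h(1)u.$$
Let $\eta\in S$ satisfy $\eta^0=\partial\hat h$. By density and projectivity, $\hat h$ can be approximated by a map $h:I\to S$ with $(\eta-\partial h)^0\in\Omega^0$. Then $\eta-\partial h\in R=\mathbb K\oplus[u,R]$. Right multiplication by $r\in R$ maps $I$ into $S$, and its image under $\partial$ is $[u,r]$. So the class of $\eta$ is a multiple of the class of $1$. This proves the claim.

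Thus $2\operatorname{Area}\Delta(S)-\sum m_{P,j}^2$ is $-1$ or $0$. It is even, because Pick's formula gives $2\operatorname{Area}\equiv\sum\ell_w=2+\sum m_{P,j}\pmod 2$. ∎

The multiplicities do not change under monomial changes or conjugations of $f$. For a mutation with parameter $c$, let $P$ and $P^*$ be the points $x=c$ on $\nu_{(0,1)}$ and $\nu_{(0,-1)}$. Let $h$ be the height of $\Delta(S)$.

**Proposition 3.3.** *The multiplicities after the mutation are*
$$m'_{P,j}=m_{P,j+1},\qquad m'_{P^*,1}=h-m_{P,1},\qquad m'_{P^*,j+1}=m_{P^*,j},\tag{3.2}$$
*and they are unchanged at all other points.*

*Proof.* Let $y'=(1-x/c)^{-1}y$, and let $S'$ be the new curve. The ring $k(x)[y^{\pm1}]$ is common to both frames. So $k(x)S=k(x)S'$, both being the unique simple submodule of $D$ over $k(x)[y^{\pm1}]\otimes\mathbb K$.

If $w_1\neq0$, then $\hat A_w$ is a completion of that ring. So $S_w$ and its stable lattices are the same in both frames, and the residue of $s$ changes by a scalar. The remark after Lemma 2.1 shows that the multiplicities on $\nu_w$ are unchanged.

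If $h=0$, all multiplicities vanish in both frames by Theorem 3.2. Let $h>0$. Then $S$ embeds in the $h$-dimensional space $\mathbb K(x)\otimes S$. Choose a finitely generated $\mathbb K[x^{\pm1}]$-submodule $S_0\subset S$ of rank $h$. For $c'\in k^*$, the localization of $y^nS_0$ at $x=c'$ stabilizes as $n\to\pm\infty$ to a lattice $\Omega_\pm(c')$. These two lattices depend only on $\mathbb K(x)\otimes S$ and $y$.

The elements of $S$ lying in $\Omega_+(c'q^i)+\Omega_-(c'q^i)$ for all $i$ form a submodule. It is nonzero, since the localization of $S_0$ at $c'q^i$ is one of the two lattices for large $|i|$. Hence $S$ localizes at $c'$ to $\Omega_++\Omega_-$.

For large $n$, the $(x-c')$-primary part of $S_{(0,1)}$ is that of $S/\sum_{i\geq n}y^iS_0$. So it equals $(\Omega_++\Omega_-)/\Omega_+$. Likewise the primary part of $S_{(0,-1)}$ is $(\Omega_++\Omega_-)/\Omega_-$. Choose a basis $b_i$ of $\Omega_-$ such that the $(x-c')^{n_i}b_i$ form a basis of $\Omega_+$. The multiplicities at the two points are then $\#\{i:n_i\geq j\}$ and $\#\{i:n_i\le-j\}$.

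Replacing $y$ by $y'$ multiplies $\Omega_+(c)$ by $(x-c)^{-1}$ and preserves $\Omega_-(c)$. So every $n_i$ at $c$ drops by one. Nothing changes for $c'\notin cq^{\mathbb Z}$. ∎

**Lemma 3.4.** *Suppose that all multiplicities of $u$ vanish. After a conjugation and a monomial change of $f$, we have $(x,y)=(u,\phi(u)v)$ with $\phi\in k(u)^*$. If the multiplicities of $v$, taken for the frame $(v,u^{-1})$, also vanish, we can take $\phi=1$.*

*Proof.* The polygon $\Delta(S)$ is a primitive segment, so we may assume $\nu^+=\nu_{(0,1)}$. Since $S^0=0$, Proposition 3.1 gives $S=R\supset A$. So $x,y$ are units of $R$, of valuations $0$ and $1$. The relation $yx=qxy$ then forces $x\in k^*u$, which proves the first claim.

The polygon of $v$ has height one. By (3.2), each mutation at $P$ lowers $\sum_jm_{P,j}-\sum_jm_{P^*,j}$ by one. So if the multiplicities of $v$ vanish, the orders of $\phi$ add up to zero along every $q$-orbit in $k^*$. Then $\phi=\beta u^i\psi(u)/\psi(qu)$, and we conjugate by $\psi(u)$. ∎

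## 4 The Picard lattice

A *class* in the frame $f$ is a finitely supported family of integers $m_e$, indexed by labels $e$, and $b_w$, indexed by valuations, such that
$$\sum_w\ell_ww=0,\qquad\text{where }\ \ell_w=b_w+\sum_{e\text{ on }\nu_w}m_e.$$
The classes form a group $\mathcal Z_f$ with the quadratic form $C^2=2\operatorname{Area}-\sum m_e^2$. Here the area is extended quadratically to differences of polygons. Classes with all $m_e=0$ are called *toric*. The class $E_e$ of a label is defined by $C\cdot E_e=m_e(C)$.

Take a finite set of labels and a sufficiently fine smooth complex toric surface. For each label, blow up a very general point on the corresponding boundary component. We call the result a *general model*. Its Picard group embeds isometrically in $\mathcal Z_f$, with $b_w$ the degree on a boundary component and $-K\cdot C=\sum b_w$. These subgroups exhaust $\mathcal Z_f$. Formula (3.2) is the identification of Picard groups given by an elementary transformation (Appendix A). So words induce isometries preserving $b$.

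Each frame $(u,v)$ has a *pencil class* $[u]\in\mathcal Z_f$, given by its multiplicities and by $b=\delta_{\nu^+}+\delta_{\nu^-}$. Pencil classes are compatible with words, and $[u]^2=0$ by Theorem 3.2.

**Lemma 4.1.** *Let $L$ be a nonempty sum of pencil classes with $L^2\geq0$. There are a complex pair $Y$ and a nef class $L'$ on it with the following properties.*

1. *In each toric model of $Y$, the exceptional curves over each boundary component form a single chain.*
2. *Each toric model is realized: for some frame obtained from $f$ by a word, its boundary components and exceptional classes can be matched with valuations and labels so that $L'$ becomes $L$.*

*Proof.* Take a smooth fan containing all directions that occur in $L$. On each boundary component $B_w$, blow up the point $s=-1$ repeatedly along the boundary, once for each nonzero $m_e(L)$ on $\nu_w$. Call the result $Y$. The transformation $y\mapsto y/(1+x)$ preserves the set of points $s=-1$. So (1) follows from Proposition A.1.

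Consider all classes $C\in\operatorname{Pic}Y$ that have property (2) in at least one toric model. Such classes exist by construction. Each has $C^2\geq0$ and $K\cdot C<0$, and has nonnegative degree on the pullback of an ample toric class. So it is effective by Riemann–Roch. Choose such a class $L'$ of minimal degree with respect to a fixed ample divisor.

Take a model in which $L'$ is realized, with exceptional classes $E_{w,1},E_{w,2},\dots$ over $B_w$. Each $\alpha=E_{w,j}-E_{w,j+1}$ is an irreducible $(-2)$-curve. The reflection in $\alpha$ only exchanges two multiplicities, so it preserves realizability. By minimality, $L'\cdot\alpha\geq0$.

Thus $L'\cdot E_{w,1}$ is the largest multiplicity on $\nu_w$. By (3.1) it is attained at a top label. The mutation at that label changes the numerical data exactly as the elementary transformation at $E_{w,1}$ does. By Proposition A.1, $L'$ is realized in every toric model.

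A curve on which the effective class $L'$ is negative has negative square. It is not a boundary component, since $b\geq0$. By Lemma A.2(1) it is an exceptional curve of some toric model, and we have just seen that $L'$ is nonnegative on those. So $L'$ is nef. ∎

**Theorem 4.2.** *Any two frames are related by a word and a conjugation.*

*Proof.* Apply Lemma 4.1 to $L=[u]$. By Lemma A.2(2), all multiplicities of $L'$ vanish in some toric model. Realize that model and apply Lemma 3.4. ∎

**Proposition 4.3.** *The pencil classes span $\mathcal Z_f\otimes\mathbb Q$, and they meet each other nonnegatively.*

*Proof.* Primitive segments are pencil classes. Let $T$ be a primitive triangle, and let $e$ be a top label on one of its edges. Then $T-E_e$ is a pencil class, since the mutation at $e$ turns it into a segment. Any two directions are linked by a chain of primitive triangles. So, modulo the span, all primitive triangles and all top labels are congruent.

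The sum of a triangle and its opposite is a sum of three segments. Hence the span contains all toric classes and all top labels. Every label becomes a top label after mutations, which proves the first claim. For the second, note that $[x]\cdot[u]$ is the height of $\Delta(S)$. ∎

The isometry induced by a word therefore depends only on its two ends. We obtain a single lattice $\mathcal Z$ on which $\operatorname{Aut}D$ acts by isometries, permuting the pencil classes. The action preserves everything that is defined numerically on general models, such as Zariski decompositions.

We next define periods. Put $\hat s=-q^{(1-w_1w_2)/2}s$, which is $-q^{1/2}$ times the Weyl-ordered monomial. Choose a lift $\tilde P_e\in\tilde{\mathcal P}$ of the point of each label. For $C\in\mathcal Z$, and a divisor $\mathcal E=\sum n_{\tilde P}\tilde P$ of degree $b_w(C)$ on each $\nu_w$, put
$$\rho(C,\mathcal E)=\prod_e\hat s(\tilde P_e)^{m_e}\prod_{\tilde P}\hat s(\tilde P)^{n_{\tilde P}}\in k^*.$$

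**Lemma 4.4.** *The number $\rho$ is unchanged by monomial changes. It is unchanged by a mutation with parameter $c$, provided the removed label has the lift $x=c$ and the new label is given the lift $x=qc$.*

*Proof.* A monomial change multiplies $\hat s$ by a character of $w$, and $\sum\ell_ww=0$. For a mutation, put $\hat c=-q^{1/2}c$. Where $w_1<0$, the function $\hat s$ is multiplied by $\hat c^{\,-w_1}$, and it is unchanged elsewhere. This gives a total factor $\hat c^{\,h}$. The removed label contributed $\hat c^{\,m}$, and the new one contributes $\hat c^{\,-(h-m)}$. ∎

Conjugation by $z$ multiplies $\hat s$ on $\nu$ by $q^{\nu(z)}$. So the image $\operatorname{per}(C,\mathcal E)\in\Gamma$ of $\rho$ is independent of all choices and is invariant under $\operatorname{Aut}D$. We omit $\mathcal E$ when it is zero. A class $E$ with $b(E)=\delta_\nu$ has a *position*, the unique point $P$ on $\nu$ with $\operatorname{per}(E,P)=1$. The position of a label is its own point.

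For $z\in D^*$, let $\Delta_z$ be the toric class of its Newton polygon (numerator minus denominator). Let $\mathcal E_z$ be the divisor of its initial forms $\phi(s)t^n$ on all the valuations. Then
$$\operatorname{per}(\Delta_z,\mathcal E_z)=1,\qquad \Delta_z\cdot C=-\sum_w\nu_w(z)\ell_w(C).\tag{4.1}$$
For the first formula take $z\in A$. The product of $-s$ over the zeros on an edge is the ratio of its two vertex coefficients, up to a power of $q$. These ratios cancel around the polygon. Moreover $\sum\ell_w(1-w_1w_2)\equiv\sum\ell_w(w_1+w_2)=0\pmod2$.

## 5 Automorphisms of prime order

### 5.1 The action on the boundary

**Proposition 5.1.** *Let $G\subset\operatorname{Aut}D$ be finite, and let $G_0$ be the subgroup fixing all valuations. Then $G_0$ is abelian, and $G/G_0$ is cyclic and acts freely on the valuations. An element $g\in G_0$ multiplies the residue of $s$ on $\nu$ by a root of unity $\epsilon_\nu$. If all $\epsilon_\nu=1$, then $g=1$.*

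*Proof.* By Theorem 4.2, automorphisms act on the circle of directions by orientation-preserving homeomorphisms. This gives the assertions on $G/G_0$.

An element $g\in G_0$ preserves the lexicographic valuation, which is the limit of the $\nu_{(n,1)}$. So $g(x)$ and $g(y)$ have leading terms $\alpha x$ and $\beta y$, and $g\mapsto(\alpha,\beta)$ is a homomorphism. It is injective, because $D$ is a sum of eigenspaces of $g$ and an eigenvalue can be read from the leading term. Finally, $\epsilon_{\nu_{(n,1)}}=\alpha\beta^{-n}$ for large $n$. ∎

From now on $g$ has prime order $p$. We call $g$ *fixing* if it fixes all valuations, and a *rotation* otherwise.

**Lemma 5.2.** *If $g=\operatorname{Ad}(z)\circ\psi$ and $\psi^p=1$, then $g$ and $\psi$ are conjugate.*

*Proof.* An inner automorphism of finite order is trivial, since $k$ is algebraically closed. So the powers $\psi^i$, $0\le i<p$, are distinct modulo inner automorphisms, and hence linearly independent over $D$. The element $z\psi(z)\cdots\psi^{p-1}(z)$ is central, and we scale it to $1$. Then $T(d)=z\psi(d)$ satisfies $T^p=1$. For some $d$, the sum $b=\sum_iT^i(d)$ is nonzero. It satisfies $z=b\psi(b)^{-1}$. ∎

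**Lemma 5.3.** *If $g$ fixes the class $[x]$ of some frame, then $g$ is conjugate to a scaling or to $\tau$.*

*Proof.* By Lemma 3.4, $g=\operatorname{Ad}(z)\circ\psi$, where $\psi(x,y)$ is $(\gamma x,\phi(x)y)$ or $(\gamma x^{-1},\phi(x)y^{-1})$. Then $\psi^p=\operatorname{Ad}(z')$ with $z'=(z\psi(z)\cdots\psi^{p-1}(z))^{-1}$, and a direct computation gives $\psi(z')=z'$. We will use that every element of a rational function field over $k$ is a norm from any finite cyclic extension (Tsen's theorem).

In the first case, absorb a power of $y$ into $z$ so that $\nu_{(0,1)}(z)=0$. Then $\gamma^p=1$. So $z'$ commutes with $x$ and lies in $k(x)$.

- Suppose $\gamma\ne1$. Then $z'\in k(x^p)$ is a norm from $k(x)$. After changing $\psi$ by an inner automorphism, we have $\psi^p=1$. By Hilbert's Theorem 90, $\phi=h(x)/h(\gamma x)$, and $\psi$ fixes $hy$.
- Suppose $\gamma=1$. Then $\phi^p=z'(x)/z'(qx)$, so $\phi=\beta h(x)/h(qx)$. We may thus assume $\psi(x,y)=(x,\beta y)$. The leading coefficient of $g(y)$ is a $p$-th root of unity lying in $\beta q^{\mathbb Z}$. So we may also assume $\beta^p=1$.

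In the second case $p=2$, and we rescale $x$ to make $\gamma=1$. Again $z'$ is a norm from $k(x)$, and we may assume $\psi^2=1$. This means $\phi(q/x)=\phi(x)$. So $\phi^{-1}=h(1/x)h(x/q)$ for some $h\in k(x)$, and $\psi$ inverts $hy$.

In all cases Lemma 5.2 applies. ∎

### 5.2 A minimal model

Let $L$ be a $g$-invariant sum of pencil classes with $L^2>0$. Take $Y$ from Lemma 4.1, and write $L$ for $L'$. Increase $\lambda$ from $0$. Whenever $L+\lambda K$ is big and reaches the boundary of the nef cone, contract a $(-1)$-curve orthogonal to it. The process ends at a value $\lambda_0$ with a pair $Y_0$. Let $L_0$ and $K_0$ be the images of $L$ and $K$. The class $L_0+\lambda_0K_0$ is nef and has square zero. There are two cases:

- the *del Pezzo case*, where $L_0+\lambda_0K_0=0$;
- the *conic case*, where it is a positive multiple of the fibre class $F$ of a $\mathbb P^1$-fibration.

The contracted classes $E_i$ satisfy $L\cdot E_i<\lambda_0$. For $\lambda$ slightly below $\lambda_0$,
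$$L+\lambda K=(L_0+\lambda K_0)+\sum_i(\lambda-L\cdot E_i)E_i$$
is the Zariski decomposition. It remains so on a general model. Hence $L_0$, $K_0$ and $F$ are intrinsic $g$-invariant elements of $\mathcal Z$.

Including all further blow-ups, the $E_i$ are the classes with $E^2=K\cdot E=-1$ that are orthogonal to $L_0$ and $K_0$. So $g$ permutes them, and it preserves $\operatorname{Pic}Y_0$ and the set of boundary components of $Y_0$. The values $b(E_i)$ distinguish blow-ups of nodes from interior blow-ups. So $g$ also preserves the union $\mathcal Z_0$ of the Picard groups of the toric blow-ups of $Y_0$. If $g$ is fixing, it fixes the class of every boundary component of these surfaces.

Choose $L$ so that $Y_0$ has minimal Picard rank, preferring the conic case among those of equal rank. Put
$$\Lambda=\operatorname{Pic}Y_0\cap\{K_0,L_0\}^\perp.$$

**Lemma 5.4.** *The lattice $\Lambda$ has no nonzero invariant vector. Hence $\operatorname{per}$, on the classes of $\Lambda$ with $b=0$, takes values in the $p$-torsion subgroup $\Gamma[p]\cong(\mathbb Z/p)^2$.*

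*Proof.* Replace $L$ by $L+\varepsilon L_1$, where $L_1$ is an invariant sum of pencil classes and $\varepsilon>0$ is small and rational. On a model containing both classes, the threshold changes little. So all the $E_i$ are still contracted. By minimality we obtain the same lattice $\operatorname{Pic}Y_0$ and the same case. In the conic case we obtain the same $F$, by integrality. Therefore the projection of $L_1$ to $\operatorname{Pic}Y_0$ lies in the span of $K_0$ and $L_0$. By Proposition 4.3, such $L_1$ span all invariant classes. The last claim follows from $\sum_ig^i\alpha=0$ for $\alpha\in\Lambda$. ∎

Choose a toric model of $Y_0$, extend it to $Y$, and realize it. This fixes an identification with a sublattice of $\mathcal Z$. The labels coming from a toric model of $Y_0$ are called *essential*.

**Lemma 5.5.** *Every toric model of $Y_0$ is realized, compatibly with this identification, by a word that mutates only at essential labels. Two labels whose difference lies in $\Lambda$ have different positions. In the del Pezzo case, the same holds for the toric models of the general model of $Y_0$.*

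*Proof.* Let $\alpha=E_{P,i}-E_{P,j}$ with $i<j$. Every pencil class is nonnegative on $\alpha$ by (3.1), and some pencil class is positive by Proposition 4.3. So $\sum_ng^n\alpha\neq0$, and $\alpha\notin\Lambda$.

An essential label $E$ has $(L+\lambda_0K)\cdot E\geq0$, so its $L$-degree is at least $\lambda_0$. All other labels have smaller degree. Two essential labels on the same valuation and of equal degree differ by an element of $\Lambda$, so they lie at different points. Hence an essential label of largest degree on its valuation is a top label.

An elementary transformation of $Y_0$ takes place at the first class of a chain. This class has the largest degree, since $L$ is nef. So the transformation is realized by a mutation, and Proposition A.1 applies.

In the del Pezzo case, all essential labels on one valuation have the same degree. They are then all top labels, so the argument also works on the general model. ∎

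If $g$ is fixing, the invariance of $\operatorname{per}$ gives
$$\prod_\nu\epsilon_\nu^{\,b_\nu(C)}=1\qquad\text{for every invariant class }C.\tag{5.1}$$
Apply this to the exceptional class of a node. We find that $\epsilon$ on the new component is the product of its values on the two branches. By Proposition 5.1,
$$\text{some boundary component }B\text{ of }Y_0\text{ has }\epsilon_B\neq1.\tag{5.2}$$

**Lemma 5.6.** *In the conic case, $g$ is conjugate to a scaling or to $\tau$. The same holds whenever $g$ is fixing and a toric blow-up of $Y_0$ has a smooth boundary component of positive square.*

*Proof.* Suppose an invariant nef class of square zero meets the boundary exactly in two distinct components, once each. By Lemmas A.2(2) and 5.5, it is the class $[x]$ of some frame, and Lemma 5.3 applies. For the second assertion, blow up one end of the given component repeatedly until its square is zero. This produces such a class.

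In the conic case, $F$ is such a class unless a single component $B$ has $F\cdot B=2$. Then $g$ is fixing. By Lemma 5.4, a boundary component contained in a fibre is a whole fibre. So the boundary is $B$ or $B+F$. In the first case blow up its node. In both cases $B$ is now smooth, with $B^2=4-r$ for $r=8-K_0^2$. It remains to prove $r\le3$.

Let $r>0$. The general model has $r$ singular fibres. By Lemma 5.4, the orbit sum of a fibre component is a multiple of $F$. So $p=2$, and $g$ exchanges the two components of each singular fibre.

Contract $r$ curves in fibres of $Y_0$, with classes $E_r,\dots,E_1$ in this order. They are essential labels on $B$ in a suitable toric model, and their differences lie in $\Lambda$. Their positions are therefore distinct and lie in one coset of $\Gamma[2]$. So $r\leq4$.

Suppose $r=4$, so that the positions fill the coset. In the last step we could have contracted $gE_1=F-E_1$ instead. Its position therefore differs from those of $E_2,E_3,E_4$, and so equals that of $E_1$. Thus $\epsilon_B=1$. If the boundary of $Y_0$ is $B$, this contradicts (5.2). If it is $B+F$, then $B^2=0$, and $|B|$ is a second invariant fibration, with $F$ as a bisection. The same argument gives $\epsilon_F=1$, which again contradicts (5.2). ∎

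### 5.3 The del Pezzo case

Put $d=K_0^2$. The invariant classes of $\operatorname{Pic}Y_0$ are proportional to $K_0$, and $p-1$ divides $\operatorname{rank}\Lambda=9-d$. Suppose $Y_0$ is not deformation equivalent to $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. Then $K_0$ is primitive, and there is a class $E$ with $K_0\cdot E=-1$. The relation $\sum g^iE=-aK_0$ gives $p=ad$. So in all cases
$$d=1,\qquad\text{or}\qquad d=p\in\{2,3,5\},\qquad\text{or}\qquad d\in\{8,9\}.$$

If $g$ is fixing, each boundary component is a positive multiple of $-K_0$. For $d\le3$ the boundary is therefore irreducible.

If $g$ is a rotation, the boundary has exactly $p$ components. Otherwise an orbit of components would consist of disjoint curves of positive square, contrary to the Hodge index theorem. In particular $p$ divides $d$.

**Lemma 5.7.** *The cases $d\leq3$ do not occur.*

*Proof.* We use the general model of $Y_0$, which is a del Pezzo surface. By Lemma 5.5, two disjoint interior $(-1)$-curves meeting the same boundary component have different positions.

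If $d=1$, then $g$ is fixing, and (5.1) for $C=-K_0$ contradicts (5.2).

If $d=p=2$, there are six disjoint interior $(-1)$-curves meeting one component. (For a rotation, first contract the other component.) Their positions lie in one coset of $\Gamma[2]$, which has only four elements.

Let $d=p=3$, and let $\Lambda'\subset\Lambda$ consist of the classes with $b=0$. This is the root lattice $E_6$ if $g$ is fixing, and $D_4$ if $g$ is a rotation. Every root is a difference of two disjoint interior lines, so it has nontrivial period. The period factors through $\Lambda'/(1-g)\Lambda'$, which has order $27$ or $9$ respectively.

Write $|v|^2=-v^2$, so that $|(1-g)v|^2=3|v|^2$. Then no root is congruent to zero, and distinct congruent roots make an angle of at least $120^\circ$. So a residue class contains at most three roots. It follows that the roots occupy exactly $24$ classes for $E_6$, and all $8$ nonzero classes for $D_4$.

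*Suppose $g$ is fixing.* The kernel of $\operatorname{per}$ on the group of order $27$ is nonzero. So it consists of the three classes without roots. For a line $E$, the vector $E-gE$ lies in $(1-g)E_6^*$, whose nonzero vectors have $|v|^2\ge4$. It is therefore not congruent to a root, and its period is trivial. This says $\epsilon_B=1$, contrary to (5.2).

*Suppose $g$ is a rotation.* Then
$$\operatorname{per}:\Lambda'/(1-g)\Lambda'\to\Gamma[3]\quad\text{is bijective.}\tag{5.3}$$
We derive a contradiction from the exact relation $g^3=1$.

For two frames $f,f'$, let $\delta(f',f)\in\mathbb Z[\tilde{\mathcal P}]$ be the sum, over all valuations, of the divisors of the residues of $t't^{-1}$. It is additive along chains of frames and equivariant under automorphisms. It vanishes for a monomial change. For a mutation it equals $\tilde P^*-\tilde P$, with the two lifts of Lemma 4.4. For conjugation by $z$ it equals $(1-q^{-1})\mathcal E_z$, where $q$ acts on $\tilde{\mathcal P}$ by scaling $s$.

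Let $f$ realize a toric model of $Y_0$, with essential labels $E_1,\dots,E_6$ and lifts $\tilde P_i$. By Lemma 5.5, a word leads from $f$ to a frame $f_1$ whose essential labels are the $gE_i$. Perform each mutation at the current lift of its label, as in Lemma 4.4. Let $\tilde Q_i$ be the resulting lift for $gE_i$.

The frames $f_1$ and $gf$ have the same toric classes. By Lemma 3.4 we may assume $gf=zf_1z^{-1}$. Write $g\tilde P_i=q^{a_i}\tilde Q_i$. Then
$$\delta(gf,f)=(1-q^{-1})\mathcal E_z+\sum_i(\tilde Q_i-\tilde P_i)=(1-q^{-1})\mathcal E+(g-1)\sum_i\tilde P_i,$$
where $\mathcal E\equiv\mathcal E_z-\sum a_i\tilde Q_i$ in $\mathbb Z[\mathcal P]$.

Since $g^3=1$, the operator $1+g+g^2$ kills $\delta(gf,f)$, and hence kills $\mathcal E$. As $g$ acts freely on $\tilde{\mathcal P}$, we have $\mathcal E=(1-g)\mathcal E'$. Put
$$\xi=\Delta_z-\sum_ia_i\,gE_i\in\mathcal Z_0,$$
with $\Delta_z$ taken in the frame $f_1$. By (4.1), $\operatorname{per}(\xi,\mathcal E)=1$.

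Each component of the triangle meets an interior line. Together with the classes of nodes, this shows that $b$ takes all possible values on $\mathcal Z_0$. Choose $\eta'\in\mathcal Z_0$ with $b(\eta')=\deg\mathcal E'$. By invariance, the pair $(1-g)(\eta',\mathcal E')$ has trivial period. So $\xi-(1-g)\eta'$ lies in $\Lambda'$ and has trivial period. By (5.3), we conclude that $\xi=(1-g)\eta$ for some $\eta\in\mathcal Z_0$.

Let $\rho:\Lambda'\to k^*$ be computed from $f$ and the $\tilde P_i$. By Lemma 4.4 it can also be computed from $f_1$ and the $\tilde Q_i$. Let $\alpha\in\Lambda'$, put $m_i=\alpha\cdot gE_i$, and let $\nu_i$ be the valuation of $\tilde Q_i$. Then
$$\rho(g^{-1}\alpha)=\prod_i\hat s_{gf}(g\tilde P_i)^{m_i}=\rho(\alpha)\,q^{\sum(a_i+\nu_i(z))m_i}=\rho(\alpha)\,q^{-\xi\cdot\alpha},$$
using (4.1). So $\alpha\mapsto\rho(\alpha)q^{-\eta\cdot\alpha}$ is a $g$-invariant lift of $\operatorname{per}$ to $k^*$. It factors through $\Lambda'/(1-g)\Lambda'$, so its values are cube roots of unity. This contradicts (5.3). ∎

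**Remark 5.8.** Condition (5.3) cannot hold for a commutative surface, where periods lie in $k^*$. It arises because the torsion of $\Gamma$ is not cyclic.

*Proof of Theorem 1.2.* By Lemmas 5.6 and 5.7, we may assume that we are in the del Pezzo case with $d\geq5$.

Let $g$ be fixing. If the boundary is reducible, its components are smooth and have positive square. If it is irreducible, blowing up the node gives a smooth component of square $d-4>0$. So Lemma 5.6 applies.

Let $g$ be a rotation. Then $(d,p)$ is $(8,2)$, $(9,3)$ or $(5,5)$.

For $(8,2)$, both boundary components have the class $-K_0/2$. After blowing up the two nodes, their common class is invariant, has square zero, and meets the two new components once each. As in Lemma 5.6, Lemma 5.3 applies.

For $(9,3)$, the pair $Y_0$ is toric. So $g[x]$ and $g[y]$ are toric classes in the realizing frame. By Lemma 3.4, $g$ is monomial up to an inner automorphism. Its matrix has order three, so it is conjugate in $SL_2(\mathbb Z)$ to that of $\sigma^{\pm1}$. The scalar factors can be removed by rescaling the frame, because $1-\sigma$ is surjective on $(k^*)^2$. Now use Lemma 5.2.

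For $(5,5)$, the boundary is a pentagon of $(-1)$-curves $B_1,\dots,B_5$. On the general model, the fibration $|B_1+B_2|$ has two further singular fibres. Contract the interior curve in the fibre containing $B_4$, and the curve meeting $B_3$ in the other fibre. This gives a toric model with rays $(1,0),(0,1),(-1,0),(-1,-1),(0,-1)$, and with one label on each of the first two.

Realize this model, and rescale so that the two positions are $y=-q^{1/2}$ and $x=-q^{1/2}$. The map $\pi$ is a mutation at one of these labels followed by a monomial change, and it reproduces the same configuration. So $\pi$ preserves $\operatorname{Pic}Y_0$ and rotates the pentagon.

For some $i$, the automorphism $\pi^{-i}g$ fixes the five components. These span $\operatorname{Pic}Y_0$, so it fixes $[x]$, $[y]$ and both labels. By Lemma 3.4 it is a rescaling of $x$ and $y$, up to an inner automorphism. The two scalars lie in $q^{\mathbb Z}$, because the positions are fixed. So $\pi^{-i}g$ is inner, and Lemma 5.2 finishes the proof. ∎

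## 6 Invariants of the pentagon map

**Theorem 6.1.** $D^\pi\cong D$.

*Proof.* Put $x_i=\pi^i(x)$ for $i\in\mathbb Z/5$. Then $x_1=y$ and
$$x_{i+1}x_i=qx_ix_{i+1},\qquad x_{i\mp1}x_{i\pm1}=1+q^{\mp1/2}x_i.$$
Let $\mathcal A_n$ be the span of products of at most $n$ of the $x_i$. It is spanned by the monomials $x_i^ax_{i+1}^b$ with $a+b\le n$. So $\dim\mathcal A_n/\mathcal A_{n-1}\le5n$.

Fix a primitive fifth root of unity $\zeta$. An element $d$ has *weight* $a$ if $\pi(d)=\zeta^{-a}d$. We write weights as upper indices. Since $\pi$ permutes the nonconstant monomials freely, $\dim\mathcal A_2^{(a)}\leq3$ for $a\ne0$. Put
$$z_a=\sum_i\zeta^{ai}x_i,\qquad e=-z_1^{-1}z_2,\qquad u=z_2^{-1}z_1z_2^{-1}z_3.$$
These elements have weights $a$, $1$ and $0$. They satisfy
$$z_2+z_1e=0,\qquad z_3+z_2eu=0.\tag{6.1}$$
On the valuation $\nu=\nu_{(-1,-1)}$ we have $s=x^{-1}y$. The initial form of $z_a$ is $x\,l_a(s)$, where $l_a=1+\zeta^as$. So the residues of $e$ and $u$ are $-l_2/l_1$ and
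$$c(s)=l_1l_3/l_2^2.$$
The function $c$ has degree two. It is invariant under $s\mapsto\zeta/s$, and it takes the value $1$ only at $s=0,\infty$.

*Step 1: the centralizer of $u$ in $D^\pi$ is $k(u)$.* Conjugation by an element of valuation $n$ sends the residue $c(s)$ to $c(q^ns)$. So $\nu$ is trivial on the centralizer, which embeds in $k(s)$. If the centralizer is larger than $k(u)$, it contains an element $d$ with residue $s$ and $c(d)=u$.

Consider the valuations $\nu'$ with $\nu'(x,y)=(-a,-b)$ and $a>b>0$. Near $a=b$ we have $\nu'(d)=\nu'(s)=a-b>0$. The valuation at $b=0$ is the transform of $\nu$ under $\pi^{-1}$, and $d$ is invariant. So near $b=0$ we have $\nu'(d)=\nu'(x_4^{-1}x_0)=-b<0$. By piecewise linearity, $\nu'(d)=0$ for some $\nu'$ in between. There all the $z_a$ have initial form $x$, so $u$ has residue $1$. The residue of $d$ would be a finite nonzero solution of $c=1$, and there is none.

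*Step 2: a shift operator.* Let $\mathbb F=k(\gamma)$, and embed $k(u)$ in $\mathbb F$ by $u=c(\gamma)$. Put $W=D\otimes_{k(u)}\mathbb F$. Let $W_n$ be the right $\mathbb F$-span of $\mathcal A_n+\mathcal A_ne$.

The relations (6.1) correspond to the rows $(z_2,z_1)$ and $(z_3,c(\gamma)z_2)$. These rows are left independent over $\bigcup_n\mathcal A_n\otimes\mathbb F$, since $c(\gamma)\notin D$. Subtracting their multiples gives
$$\dim W_n\le10n\quad(n\geq1),\qquad \dim W_2^{(2)}\leq3,\qquad\dim W_2^{(3)}\le3.$$

The space $W_1^{(0)}$ contains $1,z_0,z_4e$, and $W_1^{(1)}$ contains $e,z_0e,z_1$. In each triple, the first element has valuation $0$ and the other two have valuation $-1$. The ratios of the initial forms of the last two are $-l_2l_4/(l_0l_1)$ and $-l_1^2/(l_0l_2)$. Neither ratio is invariant under $s\mapsto\zeta/s$. So each triple is right independent over $k(u)$, and both spaces have dimension at least three.

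Consider the $\mathbb F$-linear map
$$W_1^{(0)}\oplus W_1^{(1)}\to W_2^{(2)}\oplus W_2^{(3)},\qquad(\xi,\eta)\mapsto\big(z_2\xi+z_1\eta,\ z_3\xi+z_2\eta\,c(q\gamma)\big).$$
Define $\lambda_n:W_n\to\mathbb F$ by taking the coefficient $\phi(s)$ of $x^n$ at $\nu$ and setting $s=\gamma$. Since $sx=qxs$, we have $\lambda_2(z_a\xi)=l_a(q\gamma)\lambda_1(\xi)$. So the image of the map is killed by the nonzero functional $(l_3(q\gamma)\lambda_2,\,-l_2(q\gamma)\lambda_2)$.

The map therefore has a nonzero kernel element $(\xi,\eta)$. By (6.1), $\eta=e\xi$ and $u\xi=\xi\,c(q\gamma)$. We obtain two left $D$-linear, weight-preserving operators on $W$:
$$\theta\big(d\otimes\phi(\gamma)\big)=d\,\xi\,\phi(q\gamma),\qquad\iota\big(d\otimes\phi(\gamma)\big)=d\otimes\phi(\zeta/\gamma).$$
They satisfy $\theta W_n\subset W_{n+1}$ and $\iota W_n=W_n$.

*Step 3: an embedding of $D^\tau$.* The $D^\pi$-$\mathbb F$-bimodule $W^{(0)}$ is semisimple, being a separable scalar extension of a simple one. By Step 1 its endomorphism ring is $\mathbb F$, so it is simple. Hence $\theta$ is bijective.

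The operator $(\iota\theta)^2$ is $\mathbb F$-linear, so it is an element of $\mathbb F^*$. It is invariant under the involution of $\mathbb F$ induced by $\iota\theta$, and so it is a norm. After rescaling $\theta$, we have $\iota\theta\iota=\theta^{-1}$. In particular $\theta^{-1}W_n\subset W_{n+1}$.

As operators, $\theta\gamma=q\gamma\theta$. So $\gamma$ and $\theta$ generate a quantum torus, on which $\iota$ acts as $\tau$ after rescaling $\gamma$. The torsion submodule of $W^{(0)}$ over this torus is finite-dimensional over $D^\pi$. It therefore has a nonzero annihilator, and it vanishes because the torus is simple. So the action extends to the skew field of fractions $D'\cong D_q$, on $W^{(0)}$ and on $W$.

The ring $D'^\tau$ acts on the $\iota$-invariants $D^\pi\subset W^{(0)}$ and $D\subset W$, commuting with left multiplication. So it acts by right multiplication by a division subring $D''\subset D^\pi$. By Proposition 1.3, $D''\cong D_q^{\rm op}\cong D_q$.

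*Step 4: the index.* Suppose $r$ elements of $W_{n_0}$ are independent over $D'$. Applying the $\theta^j$ with $|j|\le n$ gives $r(2n+1)\leq10(n+n_0)$ for all $n$. So $r\le5$.

The $D'$-span of $\bigcup W_n$ thus has dimension at most five. Nonzero elements of $\bigcup\mathcal A_n$ act on it injectively, hence bijectively. So it is stable under $D$ and equals $W$. By Galois descent for $\iota$,
$$[D:D'']=\dim_{D'}W\le5=[D:D^\pi].$$
Hence $D''=D^\pi$. ∎

*Proof of Theorem 1.1.* By Proposition 5.1, $G$ is solvable. If $G\neq1$, choose a normal subgroup $G'$ of prime index $p$. By induction, $D^{G'}\cong D_{q^m}$ with $m$ dividing $|G'|$. The group $G/G'$ acts on this skew field, and $q^m$ is not a root of unity. By Theorem 1.2, Proposition 1.3 and Theorem 6.1, the invariants are isomorphic to $D_{q^m}$ or to $D_{q^{mp}}$. ∎

## 7 Summary and discussions

We obtained the following results for $q$ not a root of unity.

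- Every finite quotient of $D_q$ again has a pair of $q^n$-commuting coordinates (Theorem 1.1). In particular, fixed rings of $D_q$ give no counterexample to Artin's conjecture.
- The symmetries of prime order are conjugate to scalings or to powers of $\tau$, $\sigma$ and $\pi$ (Theorem 1.2).
- The multiplicities of quantum curves define a Picard lattice with periods, on which the whole automorphism group acts (Section 4).

Some problems remain open.

- Is every noncommutative division subalgebra of $D_q$ isomorphic to some $D_{q^n}$? Our proof treats fixed rings only, and does not settle this quantum Lüroth problem.
- The commutative quotient by the pentagon map is a del Pezzo surface of degree one. It would be interesting to identify the invariant $z_0$ with a specialization of the quantum $E_8$ curve of [17], and to compare the two spectral problems.
- The additive and elliptic cases require the same theory for the Weyl and Sklyanin skew fields.

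## A Toric models in the commutative case

A *pair* is a smooth complex projective rational surface with an anticanonical cycle of rational curves, called its boundary. An irreducible nodal curve is allowed. A *toric blow-up* is a sequence of blow-ups of nodes of the boundary. A *toric model* is a morphism from a toric blow-up to a toric pair, obtained by contracting $(-1)$-curves that are not in the boundary.

An *elementary transformation* changes a toric model by the map $y\mapsto y/(1-x/c)$, where $(c,0)$ is a blown-up point. It replaces the first exceptional class $E$ over this point by $F-E$. Here $F$ is the class of the fibres $x=\text{const}$, and the new class lies over the opposite component.

**Proposition A.1.** *Every pair has a toric model* [12, Proposition 1.3]. *Any two toric models of a pair are connected by toric blow-ups and elementary transformations* [13, Proposition 3.27].

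**Lemma A.2.** *Let $Y$ be a pair.*

1. *An irreducible curve $C$ of negative square, not in the boundary, is contracted in some toric model.*
2. *Let $F$ be nef with $F^2=0$. Suppose it has degree one on two distinct boundary components and degree zero on the others. Then $F$ is the pullback of a toric fibre class in some toric model.*

*Proof.* (1) By adjunction, $C$ is a $(-1)$-curve or a $(-2)$-curve disjoint from the boundary. In the first case, contract it and use Proposition A.1. In the second case we use induction on the Picard rank. Contract $C$ to a node, and take an extremal contraction of the resulting surface.

If this contraction is birational, it gives a $(-1)$-curve $E$ on $Y$ with $E\cdot C\le1$. When $E\cdot C=0$, contract $E$ and use induction. When $E\cdot C=1$, the curve $E$ is not in the boundary, and we contract $E$ and then $C$.

A contraction to a curve is impossible, since a ruled surface of Picard rank three has no $(-2)$-curve in a fibre. A contraction to a point means that $Y=\mathbb F_2$. In that case blow up a node of the boundary. The fibre through it becomes a $(-1)$-curve meeting $C$ once.

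(2) By Riemann–Roch and the Hodge index theorem, $|F|$ is a $\mathbb P^1$-fibration. After a toric blow-up, the boundary consists of two sections and two chains lying in different fibres. Suppose a reducible fibre is not contained in the boundary. Then it has a component outside the boundary that meets the boundary, and this component is a $(-1)$-curve. Contract such curves until none is left. The complement of the boundary is then a $\mathbb C^*$-bundle over $\mathbb C^*$, and the pair is toric. ∎

## References

[1] Alev J., Dumas F., Invariants du corps de Weyl sous l'action de groupes finis, *Comm. Algebra* **25** (1997), 1655–1672.

[2] Arinkin D., Borodin A., Moduli spaces of d-connections and difference Painlevé equations, *Duke Math. J.* **134** (2006), 515–556.

[3] Artamonov V.A., Cohn P.M., The skew field of rational functions on the quantum plane, *J. Math. Sci.* **93** (1999), 824–829.

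[4] Artin M., Some problems on three-dimensional graded domains, in *Representation Theory and Algebraic Geometry*, Cambridge University Press, 1997, 1–19.

[5] Bayle L., Beauville A., Birational involutions of $\mathbb P^2$, *Asian J. Math.* **4** (2000), 11–17.

[6] Beauville A., Blanc J., On Cremona transformations of prime order, *C. R. Math. Acad. Sci. Paris* **339** (2004), 257–259.

[7] Bershtein M., Gonin A., Shchechkin A., Folding transformations for $q$-Painlevé equations, arXiv:2110.15320.

[8] Blanc J., Symplectic birational transformations of the plane, *Osaka J. Math.* **50** (2013), 573–590, arXiv:1012.0706.

[9] de Fernex T., On planar Cremona maps of prime order, *Nagoya Math. J.* **174** (2004), 1–28.

[10] Fock V.V., Goncharov A.B., Cluster ensembles, quantization and the dilogarithm, *Ann. Sci. Éc. Norm. Supér.* **42** (2009), 865–930.

[11] Fryer S., The $q$-division ring and its fixed rings, *J. Algebra* **402** (2014), 358–378, arXiv:1310.5071.

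[12] Gross M., Hacking P., Keel S., Mirror symmetry for log Calabi–Yau surfaces I, *Publ. Math. IHÉS* **122** (2015), 65–168, arXiv:1106.4977.

[13] Hacking P., Keating A., Homological mirror symmetry for log Calabi–Yau surfaces (with an appendix by W. Lutz), *Geom. Topol.* **26** (2022), 3747–3833, arXiv:2005.05010.

[14] Hasegawa K., Quantizing the Bäcklund transformations of Painlevé equations and the quantum discrete Painlevé VI equation, *Adv. Stud. Pure Math.* **61** (2011), 275–288.

[15] Kontsevich M., Holonomic $D$-modules and positive characteristic, *Jpn. J. Math.* **4** (2009), 1–25, arXiv:1010.2908.

[16] McConnell J.C., Pettit J.J., Crossed products and multiplicative analogues of Weyl algebras, *J. London Math. Soc.* **38** (1988), 47–55.

[17] Moriyama S., Yamada Y., Quantum representation of affine Weyl groups and associated quantum curves, *SIGMA* **17** (2021), 076, arXiv:2104.06661.

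[18] Rains E.M., The birational geometry of noncommutative surfaces, arXiv:1907.11301.

[19] Sabbah C., Systèmes holonomes d'équations aux $q$-différences, in *$D$-Modules and Microlocal Geometry*, de Gruyter, 1993, 125–147.

[20] Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlevé equations, *Comm. Math. Phys.* **220** (2001), 165–229.

[21] Sakai H., Yamaguchi M., Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, *Int. Math. Res. Not.* (2017), 1975–2013.

[22] Stafford J.T., Van den Bergh M., Noncommutative curves and noncommutative surfaces, *Bull. Amer. Math. Soc.* **38** (2001), 171–216.

[23] Tsuda T., Okamoto K., Sakai H., Folding transformations of the Painlevé equations, *Math. Ann.* **331** (2005), 713–738.
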